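\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\RBF}{\mathrm{RBF}}

\begin{document}

\title[Adaptive LB-NGRC]{Adaptive Locality Blended Reservoir Computing With An Optimal Forecasting Horizon For Maps With Unknown Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Locality blended next-generation reservoir computing (LB-NGRC) forecasts the Ikeda map for about five Lyapunov times in numerical experiments. We give an adaptive version of the method and prove that its forecasting horizon grows as a power of the length $M$ of a single noise-free training orbit. The map must be analytic away from a singular set, where it may have jumps, kinks, or unbounded derivatives. The singular set is unknown to the algorithm, and no hyperbolicity, mixing, or ergodicity is assumed. If phase space has dimension $d$, the singular set has dimension $\nu$, and its $r$-neighborhood has invariant measure $O(r^\gamma)$, then the horizon is at least of order $M^{1/(d+1+\nu/\gamma)}$. Over this class of systems, no forecasting method can do better by more than a constant factor. The algorithm has no metaparameters to tune. For the Ikeda map, it forecasts on the order of $M^{1/3}$ steps along every orbit in a trapping disk, for most training lengths up to $M$.
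\end{abstract}

\maketitle

\begin{quotation}
A common rule of thumb says that each additional Lyapunov time in a chaotic forecast multiplies the amount of data required by a fixed factor. High-order polynomial models can do far better on smooth systems, but many systems switch, collide, or wrap around at locations the modeler does not know. Here, we let the quality of fit decide where a blend of local polynomial models should focus its attention. We prove that a fixed multiple of the data then doubles the guaranteed length of the forecast, even when singularities are present, and that the resulting power law is the best possible in the worst case.
\end{quotation}

\section{Introduction}\label{sec:Intro}

A basic measure of a data-driven model of a chaotic system is its forecasting horizon, the time for which the model follows the true orbit while running on its own output. Next-generation reservoir computing (NGRC) builds such models by ridge regression on monomials of the observed state.\cite{NGRC} Gauthier, Pomerance, and Bollt\cite{LBNGRC} extended it to maps that a single low-order polynomial describes poorly. Their locality blended NGRC (LB-NGRC) fits quadratic or cubic polynomials on the balls of a tree of fixed depth and joins them with radial basis functions. With 10,000 training points, it forecasts the Ikeda map\cite{Ikeda} for about five Lyapunov times. Their analysis bounds the error of the blend by the errors of the local models, but it does not determine how the horizon depends on the data.

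The classical expectation is that the dependence is logarithmic. This follows from the scaling law proposed by Farmer and Sidorowich for local polynomials of fixed degree,\cite{FS} and it is also the limit for methods that match patterns in the past of the signal.\cite{Viswanath} Recent experiments show the value of more flexible models. Sch\"otz and Boers\cite{PolyProp} reach 36 Lyapunov times for the Lorenz system, and 105 with higher-precision data, using one polynomial of high degree. Ortiz Valete \textit{et al.}\cite{CGS} use Gaussian-weighted local quadratics for maps with kinks.

On the theoretical side, there are bounds that convert a given one-step error into a forecast error.\cite{Abbajee,Gross} There are also learning rates for time series that mix sufficiently fast,\cite{Hang} and regret bounds for piecewise affine systems with unknown boundaries when the states are smoothed by noise.\cite{Block} These results do not give the horizon that can be learned from one deterministic orbit of a nonlinear map with unknown singularities.

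The purpose of this paper is to determine that horizon, up to a constant factor in the worst case, and to show that a form of LB-NGRC attains it. We make three changes to the method. The polynomial degree grows with the data, the blending functions have compact support, and a ball is divided only if its model fits poorly. The last idea comes from polynomial regression trees\cite{Chaudhuri} and was proposed for LB-NGRC as future work in Ref.~\onlinecite{LBNGRC}. To the best of our knowledge, the guarantee for singular maps with arbitrary invariant measures and the matching limit are new.

The proofs draw on several established ideas. Cells that shrink in proportion to their distance from a singular set are familiar from Whitney decompositions\cite{Stein} and $hp$ approximation.\cite{Gui} Counting poorly predicted points with the determinant of a Gram matrix is the elliptical potential method,\cite{Abbasi} which Iwazaki\cite{Iwazaki} has applied to noise-free kernel regression along arbitrary input sequences. Moment matrices that contain both inputs and outputs were used to approximate discontinuous functions by Marx \textit{et al.}\cite{Marx} In place of mixing, we adapt the standard argument that the conditional entropy of a stationary process decreases as the past gets longer.\cite{Cover}

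We describe the class of systems in Sec.~\ref{sec:Back} and the algorithm in Sec.~\ref{sec:Alg}. The theorems are stated in Sec.~\ref{sec:Results}, their scope is discussed in Sec.~\ref{sec:Discussion}, and the proofs are in the appendices. We report no numerical experiments.

\section{Background}\label{sec:Back}

We consider a Borel map $F:X\to X$ on a Borel set $X\subset[0,1]^d$ and an orbit
\begin{equation}
\x_{n+1}=F(\x_n)
\end{equation}
that is observed exactly. The set $X$ may be a trapping region, a fractal attractor, or any other invariant set. States are row vectors, $|\cdot|$ is the maximum norm, and $\|\cdot\|$ is the Euclidean norm. We write $\mu$ for an $F$-invariant probability measure on $X$.

The local complexity of $F$ is measured by a radius of analyticity. Fix $A\ge1$ and let $D(\x,r)=\{\z\in\mathbb{C}^d:|\z-\x|<r\}$. For $\x\in X$, let $\rho(\x)$ be the supremum of those $r\in(0,1]$ for which there is a holomorphic map $G:D(\x,r)\to\mathbb{C}^d$ with
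\begin{equation}\label{eq:rho}
|G|\le A,\qquad G=F\ \text{ on } X\cap D(\x,r).
\end{equation}
We set $\rho(\x)=0$ if there is no such $r$. Restricting $G$ to smaller polydisks shows that
\begin{equation}\label{eq:lip}
|\rho(\x)-\rho(\x')|\le|\x-\x'|.
\end{equation}
For a piecewise analytic map, $\rho$ is typically comparable to the distance from the singular set.

We treat two cases. In the \textit{singular case}, there are constants $C_0\ge1$, $0<\nu\le d$, and $\gamma>0$ such that, for all $0<r\le1$,
\begin{itemize}
\item[(S1)] the set $\{\x\in X:\rho(\x)<r\}$ can be covered by at most $C_0r^{-\nu}$ axis-parallel cubes of side $r$;
\item[(S2)] $\mu\{\x\in X:\rho(\x)<r\}\le C_0r^{\gamma}$.
\end{itemize}
Thus $\nu$ bounds the dimension of the singular set and $\gamma$ limits how often the orbit comes near it. Conditions like (S2) are standard for maps with singularities.\cite{Katok} In the \textit{regular case}, $\rho\ge\rho_0>0$ on $X$ and $\mu$ is unrestricted. We define
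\begin{equation}\label{eq:q}
q=\begin{cases}d+1+\nu/\gamma&\text{in the singular case,}\\ d+1&\text{in the regular case.}\end{cases}
\end{equation}

Our reference example is the Ikeda map
\begin{eqnarray}
x_{n+1}&=&1+0.9(x_n\cos\theta_n-y_n\sin\theta_n),\nonumber\\
y_{n+1}&=&\xi+0.9(x_n\sin\theta_n+y_n\cos\theta_n),\label{eq:Ikeda}\\
\theta_n&=&0.4-6/(1+x_n^2+y_n^2).\nonumber
\end{eqnarray}
The usual form has $\xi=0$, the form printed in Ref.~\onlinecite{LBNGRC} has $\xi=1$, and we allow either. The disk $x^2+y^2\le15^2$ is mapped into itself and every orbit eventually enters it, because $\sqrt2+0.9\cdot15<15$. We take $X$ to be this disk after rescaling $[-15,15]^2$ to the unit square.

\section{Adaptive LB-NGRC lets the fit direct the attention}\label{sec:Alg}

Given a data budget $M$, we set the polynomial degree and the ridge parameter to
\begin{equation}\label{eq:meta}
N=\big\lceil 6M^{1/(d+1)}\big\rceil,\qquad \alpha=2^{-N}.
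\end{equation}
The model is trained on $\x_0,\ldots,\x_n$, where $n\le M$. Usually $n=M$.

We use balls in the maximum norm, which are cubes. The root of the tree is $[0,1]^d$, and a ball $b$ with center $\cc_b$ and radius $r_b$ has $2^d$ children of radius $r_b/2$ that tile it. Each ball is trained on the larger neighborhood
\begin{equation}
U_b=\{\x\in\mathbb{R}^d:|\x-\cc_b|\le3r_b\}
\end{equation}
using the local coordinate $\uu=(\x-\cc_b)/(6r_b)$, so that $|\uu|\le1/2$ on $U_b$. The feature vector $\mathcal{O}_b(\x)$ is the row of all monomials $\uu^k=u_1^{k_1}\cdots u_d^{k_d}$ with $\deg k=k_1+\cdots+k_d\le N$. Column $i$ of the weight matrix $\W_b$ minimizes the ridge objective
\begin{equation}\label{eq:ridge}
E_{b,i}(\w)=\!\!\sum_{m<n,\ \x_m\in U_b}\!\!\big(x_{m+1,i}-\mathcal{O}_b(\x_m)\w\big)^2+\alpha\|\w\|^2 .
\end{equation}

A ball is \textit{accepted} if
\begin{equation}\label{eq:test}
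\min_{\w}E_{b,i}(\w)\le4\alpha\qquad\text{for } i=1,\ldots,d,
\end{equation}
and is \textit{rejected} otherwise. Starting from the root, we keep each accepted ball as a leaf and replace each rejected ball by its children. The procedure terminates. Indeed, a small enough neighborhood contains at most one distinct training input, and a constant polynomial then gives $E_{b,i}\le\alpha$.

The leaves are blended with the weights
\begin{equation}
\RBF_b(\x)=\max\{0,\,1-|\x-\cc_b|/(2r_b)\}^2
\end{equation}
to give the model
\begin{equation}\label{eq:model}
\hat F(\x)=\mathrm{clip}\left(\frac{\sum_b\mathcal{O}_b(\x)\W_b\,\RBF_b(\x)}{\sum_b\RBF_b(\x)}\right),
\end{equation}
where the sums run over the leaves and clip moves each coordinate to the nearest point of $[0,1]$. The denominator is positive on $[0,1]^d$ because the leaves tile it. Hence $\hat F$ is a continuous map of the unit cube into itself.

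The forecast starts at the end of the training data and receives no further input: $\hat\x_n=\x_n$ and $\hat\x_{m+1}=\hat F(\hat\x_m)$ for $m\ge n$. Its error over $T$ steps is
\begin{equation}
\err_n(T)=\max_{1\le t\le T}|\hat\x_{n+t}-\x_{n+t}|.
\end{equation}
The algorithm uses only the data, $M$, and $d$. It is not given the singular set or any of $A$, $C_0$, $\nu$, $\gamma$, and $\rho_0$.

\section{Results}\label{sec:Results}

Below, $C$ denotes a constant that depends only on $d$, $A$, and either $(C_0,\nu,\gamma)$ or $\rho_0$. Our main result holds for every invariant measure allowed in Sec.~\ref{sec:Back}.

\begin{theorem}\label{thm:upper}
In the singular or the regular case, let $\x_0$ have distribution $\mu$. Then for all integers $M,T\ge1$,
\begin{equation}\label{eq:main}
\Pr\Big[\err_M(T)>e^{-M^{1/q}/4}\Big]\le \frac{C\,T}{M^{1/q}}.
\end{equation}
\end{theorem}

Thus, with probability at least $1-\eta$, the forecast has a vanishingly small error for $\lfloor\eta M^{1/q}/C\rfloor$ steps. One algorithm achieves this for all values of $q$.

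An informal count explains the exponent. A forecast of $T$ steps needs one-step errors that are exponentially small in $T$, which takes about $T^d$ coefficients per ball. During the forecast, the orbit comes within about $T^{-1/\gamma}$ of the singular set, and about $T^{\nu/\gamma}$ balls are needed to resolve that distance. Each coefficient accounts for roughly one poorly predicted point, and each such point spoils up to $T$ forecasts. The product of the three factors is $T^q$.

There is also a version for individual orbits, which needs no invariant measure.

\begin{theorem}\label{thm:orbit}
In the regular case, let $\x_0\in X$ be arbitrary. Then for all integers $M,T\ge1$,
\begin{equation}\label{eq:orbit}
\frac1M\,\#\Big\{1\le n\le M:\err_n(T)>e^{-M^{1/q}/4}\Big\}\le\frac{C\,T}{M^{1/q}}.
\end{equation}
The same bound holds in the singular case if (S2) is assumed for the empirical distribution of $\x_0,\ldots,\x_{2M-1}$ in place of $\mu$.
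\end{theorem}

The next theorem shows that the order $M^{1/q}$ in Theorem~\ref{thm:upper} cannot be improved. A \textit{forecasting method} is any rule, possibly randomized, that produces predictions of the future states from $\x_0,\ldots,\x_M$.

\begin{theorem}\label{thm:lower}
Let $A\ge2$. In the singular case, let $0<\nu\le d$, $\gamma>0$, and $C_0\ge\max\{2\cdot5^d,64^\gamma\}$. In the regular case, let $\rho_0\le1/64$. For every $M\ge1$ and every forecasting method, there is a system $(X,F,\mu)$ with these constants and with $\mu$ ergodic such that, when $\x_0$ has distribution $\mu$,
\begin{equation}
\Pr\Big[\err_M(T)>\tfrac1{20}\Big]\ge\tfrac45
\end{equation}
for every $T\ge125(4d)^dM^{1/q}$.
\end{theorem}

We now return to the Ikeda map. Appendix~\ref{app:examples} shows that it belongs to the regular case with $A=2$ and $\rho_0=1/300$, so $q=3$. Theorems~\ref{thm:upper} and \ref{thm:orbit} give the following statement, which assumes nothing about the attractor.

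\begin{corollary}\label{cor:Ikeda}
There is an absolute constant $c>0$ with the following property. Let $0<\eta<1$ and take any orbit of the Ikeda map in $X$. For at least $(1-\eta)M$ of the training lengths $n=1,\ldots,M$, the forecast error stays at or below $e^{-M^{1/3}/4}$ for $\lfloor c\eta M^{1/3}\rfloor$ steps. If $\x_0$ is drawn from any invariant measure, the same holds for $n=M$ with probability at least $1-\eta$.
\end{corollary}

Any prescribed number of Lyapunov times is therefore reached with an amount of data that is cubic in that number.

The theorems also apply to familiar singular maps, as we verify in Appendix~\ref{app:examples}. The standard map, presented with the jumps created by reduction modulo one, has a horizon of order at least $M^{1/4}$ for every kick strength. The Gauss map has infinitely many jumps and a horizon of order at least $M^{1/3}$. For a Lorenz-type map with a jump and unbounded slope, every exponent below $1/2$ is attained.

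Finally, the forecasts are long enough to reproduce the `climate' of the system.

\begin{corollary}\label{cor:climate}
In Theorem~\ref{thm:upper}, suppose that $\mu$ is ergodic and that $\varphi$ is continuous on $[0,1]^d$. If $M,T\to\infty$ with $T/M^{1/q}\to0$, then $T^{-1}\sum_{t=1}^T\varphi(\hat\x_{M+t})\to\int\varphi\,d\mu$ in probability.
\end{corollary}

Indeed, by Eq.~(\ref{eq:main}) and uniform continuity we may replace $\hat\x_{M+t}$ by $\x_{M+t}$. Stationarity and the ergodic theorem then give the limit.

\section{Discussion}\label{sec:Discussion}

We have shown that blended local polynomials, trained by ridge regression on one orbit, have a forecasting horizon that grows as a power of the data length. Unknown singularities lower the worst-case exponent from $1/(d+1)$ to $1/(d+1+\nu/\gamma)$, but they do not return it to logarithmic growth. The single test in Eq.~(\ref{eq:test}) does three jobs. It concentrates the small balls near the singular set, it certifies a small training error, and it bounds the weights. The bound on the weights controls the model when the forecast drifts off the invariant set, where there are no data.

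The results concern growth with $M$, and the constants are very conservative. For the Ikeda map, the proof gives $C$ of order $10^{11}$, so it does not certify any gain at the data length $M=10^4$ used in Ref.~\onlinecite{LBNGRC}. We assume exact data and exact arithmetic. At a fixed precision the horizon is expected to saturate, as observed in Ref.~\onlinecite{PolyProp}. Our proof also relies on dyadic balls and compactly supported weights, and it does not cover the original ball tree with Gaussian blending.

Theorem~\ref{thm:lower} is a worst-case statement. Its examples are long periodic orbits of piecewise polynomial maps, and they depend on $M$. A particular system, including the Ikeda map, may allow a larger exponent. Likewise, Corollary~\ref{cor:climate} describes averages over a growing window and makes no claim about the attractor of $\hat F$ at infinite time.

Two questions seem worth pursuing. One is whether the exponent remains optimal when $\mu$ is required to have a density and to mix rapidly. The other is how the acceptance threshold should be set for noisy observations.

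\section*{Data Availability Statement}

No data were generated or analyzed in this work.

\appendix

\section{Size and Shape of the Tree}\label{app:tree}

Throughout Appendices~\ref{app:tree}--\ref{app:loop}, we write
\begin{equation}
K=2^{d+3}A\ge16,\qquad \ell=M^{1/q},\qquad \beta=e^{-4\ell}.
\end{equation}
We may assume that $T\le M$ and $2M\le e^\ell$. The second condition fails only for $M$ below a bound that depends on $q$, so if either fails, the right sides of Eqs.~(\ref{eq:main}) and (\ref{eq:orbit}) exceed one for a suitable $C$. Because $N\ge6\ell$ and $6\ln2>4$, we then have
\begin{equation}\label{eq:standing}
\alpha\le\beta,\qquad M\le2^N .
\end{equation}

We first show that the tree branches only where $F$ is complicated.

\begin{lemma}\label{lem:accept}
If $b$ is rejected, then $U_b\cap X$ is nonempty and $\rho<Kr_b$ on $U_b\cap X$.
\end{lemma}

\begin{proof}
If $U_b\cap X$ is empty, then $\w=0$ passes the test. Suppose that some $\x\in U_b\cap X$ has $\rho(\x)\ge Kr_b$. We show that $b$ is accepted.

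Put $\Theta=2^dA\ge2$. Since $K>6\Theta+3$, there is a map $G$ as in Eq.~(\ref{eq:rho}) whose domain contains the closed polydisk $|\uu|\le\Theta$, and hence $U_b$. Replacing $G(\z)$ by $[G(\z)+\overline{G(\bar\z)}]/2$, we may assume that its Taylor coefficients are real. Write one component as $\sum_ka_k\uu^k$. Parseval's identity on the torus $|u_1|=\cdots=|u_d|=\Theta$ gives
\begin{equation}
\sum_ka_k^2\,\Theta^{2\deg k}\le A^2 .
\end{equation}
For $|\uu|\le1/2$ we have $\sum_k|\uu^k|^2\le(4/3)^d$. By the Cauchy--Schwarz inequality, for every $j\ge0$,
\begin{equation}\label{eq:tail}
\Big|\sum_{\deg k>j}a_k\uu^k\Big|\le\frac{A\,(4/3)^{d/2}}{\Theta^{j+1}}=3^{-d/2}\Theta^{-j}.
\end{equation}
At $\x$, the component takes a value in $[0,1]$, so the case $j=0$ gives $|a_0|\le1+3^{-1/2}$. Also $\sum_{k\ne0}a_k^2\le A^2/\Theta^2\le1/4$, and hence $\sum_ka_k^2<3$.

Take $\w=(a_k)_{\deg k\le N}$. By Eq.~(\ref{eq:tail}) with $j=N$, every training residual is at most $2^{-N}$ in absolute value. Therefore $E_{b,i}(\w)\le M4^{-N}+3\alpha\le4\alpha$.
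\end{proof}

Call a ball of the full dyadic hierarchy \textit{eligible} if $U_b$ contains a point $\x\in X$ with $\rho(\x)<2Kr_b$. Eligibility depends on $F$ but not on the training data. The next lemma shows that an accurate forecast uses only eligible balls that are not too small.

\begin{lemma}\label{lem:active}
Let $\x\in X$ and $\hat\x\in[0,1]^d$ satisfy $|\hat\x-\x|\le\rho(\x)/(4K)$. If $b$ is a leaf with $\RBF_b(\hat\x)>0$, then $r_b>\rho(\x)/(4K)$, both points lie in $U_b$, and $b$ is eligible.
\end{lemma}

\begin{proof}
This is immediate for the root, where $r_b=1/2$ and $\rho\le1$. Otherwise, $b$ has a rejected parent $b'$ with radius $2r_b$ and $|\cc_{b'}-\cc_b|=r_b$. Lemma~\ref{lem:accept} gives $\x'\in U_{b'}\cap X$ with $\rho(\x')<2Kr_b$. Since $|\hat\x-\cc_b|<2r_b$, we have $|\x'-\hat\x|<9r_b$. Equation~(\ref{eq:lip}) now gives
\begin{equation}
\rho(\x)<(2K+9)r_b+\rho(\x)/(4K).
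\end{equation}
As $2K+9\le4K-1$, it follows that $\rho(\x)<4Kr_b$. Hence $|\hat\x-\x|<r_b$, and both points lie in $U_b$. Finally $U_b\subset U_{b'}$, so Lemma~\ref{lem:accept} gives $\rho(\x)<2Kr_b$.
\end{proof}

For $0<\delta\le1$, let $B(\delta)$ be the number of eligible balls with $r_b>\delta/(4K)$. Consider the singular case and the balls of one radius $r$. The set $\{\rho<2Kr\}$ is covered by at most $C_0r^{-\nu}$ cubes of side $2Kr$. This follows from (S1) if $2Kr\le1$, and one cube suffices otherwise. The ball centers have spacing $2r$, so each covering cube meets at most $(K+4)^d$ of the sets $U_b$. Summing over dyadic radii gives
\begin{equation}\label{eq:count}
B(\delta)\le\frac{C_0(K+4)^d(4K)^\nu}{1-2^{-\nu}}\,\delta^{-\nu}.
\end{equation}
In the regular case, an eligible ball has $r_b>\rho_0/(2K)$. There are $(2r)^{-d}$ balls of radius $r$, so
\begin{equation}\label{eq:countreg}
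B(\delta)\le2(K/\rho_0)^d.
\end{equation}

\section{Quality of the Local Models on Unseen Data}\label{app:general}

Fix any ball $b$ of the full hierarchy. We append the target to the feature vector and define
\begin{equation}
\z_m=\begin{cases}[\,\mathcal{O}_b(\x_m),\ \x_{m+1}\,]&\text{if }\x_m\in U_b,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let
\begin{eqnarray}
\V_n&=&\mathbf{I}+\beta^{-1}\sum_{m<n}\z_m^\top\z_m,\qquad h(n)=\ln\det\V_n,\nonumber\\
\Delta_b(n)&=&h(n+T)-h(n).
\end{eqnarray}
The function $h$ is nondecreasing and $h(0)=0$. These quantities are used only in the analysis, and they do not depend on which tree is grown. We use the identity
\begin{equation}\label{eq:det}
\frac{\det(\V+\beta^{-1}\z^\top\z)}{\det\V}=1+\beta^{-1}\z\V^{-1}\z^\top
\end{equation}
for positive definite $\V$.

\begin{lemma}\label{lem:general}
Suppose that $b$ is accepted at training length $n$ and $\Delta_b(n)\le2\ell$. If $n\le m<n+T$ and $\x_m\in U_b$, then
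\begin{equation}
|\mathcal{O}_b(\x_m)\W_b-\x_{m+1}|\le3e^{-\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\w$ be column $i$ of $\W_b$. Form the column $\mathbf{v}$ by stacking $\w$ above the negative of the $i$th unit vector in $\mathbb{R}^d$. Then $\z_m\mathbf{v}$ is component $i$ of the prediction error. Because $\alpha\le\beta$ and $b$ is accepted,
\begin{equation}
\mathbf{v}^\top\V_n\mathbf{v}\le1+E_{b,i}(\w)/\alpha\le5 .
\end{equation}
In the positive semidefinite order, $\V_n+\beta^{-1}\z_m^\top\z_m\preceq\V_{n+T}$. Equation~(\ref{eq:det}) therefore gives $\z_m\V_n^{-1}\z_m^\top\le\beta e^{2\ell}=e^{-2\ell}$. By the Cauchy--Schwarz inequality,
\[
(\z_m\mathbf{v})^2\le(\z_m\V_n^{-1}\z_m^\top)(\mathbf{v}^\top\V_n\mathbf{v})\le5e^{-2\ell}.\qedhere
\]
\end{proof}

Large values of $\Delta_b$ are rare because the total growth of $h$ is limited.

\begin{lemma}\label{lem:rare}
For every orbit,
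\begin{equation}\label{eq:rare1}
\#\{1\le n\le M:\Delta_b(n)>2\ell\}\le15\,T(5\ell)^d.
\end{equation}
If $\x_0$ has an invariant distribution, then
\begin{equation}\label{eq:rare2}
\Pr[\Delta_b(M)>2\ell]\le15\,T(5\ell)^d/M.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\le2M$, so that $n/\beta\le e^{5\ell}$. The diagonal entry of $\V_n$ for the monomial $\uu^k$ is at most $1+e^{5\ell}4^{-\deg k}$, and the $d$ entries for the targets are at most $1+e^{5\ell}$. By Hadamard's inequality, $\det\V_n$ is at most the product of these entries.

Put $\kappa=1/(5\ell)$. For $y\ge0$, we have $(1+y)^\kappa\le1+y^\kappa$, so $\ln(1+y)\le y^\kappa/\kappa$. Summing over all multi-indices gives
\begin{equation}\label{eq:hbound}
h(n)\le5e\ell\,\big[(1-4^{-\kappa})^{-d}+d\big]\le6(5\ell)^{d+1}.
\end{equation}
Here we used $(1-4^{-\kappa})^{-1}\le1+1/(\kappa\ln4)\le5\ell$ and $d\le(5\ell)^d$.

The sum of the increments telescopes:
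\begin{equation}
\sum_{n=1}^M\Delta_b(n)=\sum_{j=1}^T[h(M+j)-h(j)]\le T\,h(2M).
\end{equation}
Using Eq.~(\ref{eq:hbound}) and dividing by $2\ell$ proves Eq.~(\ref{eq:rare1}).

Now let $\x_0$ have an invariant distribution. The sequence $\z_m$ is then stationary. Let $f(n)=\mathbb{E}\,h(n)$. By Eq.~(\ref{eq:det}),
\begin{equation}
f(n+1)-f(n)=\mathbb{E}\ln\big(1+\beta^{-1}\z_n\V_n^{-1}\z_n^\top\big).
\end{equation}
For $n\ge1$, deleting the term $m=0$ from $\V_n$ can only increase the right side. By stationarity, the resulting expectation is $f(n)-f(n-1)$. The increments of $f$ are thus nonincreasing, and
\begin{equation}
\mathbb{E}\,\Delta_b(M)=f(M+T)-f(M)\le\frac TM\,f(M).
\end{equation}
Equation~(\ref{eq:hbound}) and Markov's inequality prove Eq.~(\ref{eq:rare2}).
\end{proof}

\section{Quality of the Autonomous Forecast}\label{app:loop}

\begin{lemma}\label{lem:loop}
Fix a training length $n\le M$ and $0<\delta\le1$, and write $\varrho_t=\rho(\x_{n+t})$. Suppose that
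\begin{itemize}
\item[(a)] $\varrho_t\ge\delta$ for $0\le t<T$;
\item[(b)] $\sum_{t=0}^{T-1}\ln(K^2/\varrho_t)\le\ell/2$;
\item[(c)] $\Delta_b(n)\le2\ell$ for each eligible $b$ with $r_b>\delta/(4K)$.
\end{itemize}
Then $\err_n(T)\le e^{-\ell/4}$.
\end{lemma}

\begin{proof}
We first bound the slope of a local model. For a leaf $b$, Eq.~(\ref{eq:test}) gives $\|\w\|\le2$ for each column $\w$ of $\W_b$. Since $\sum_{j\ge1}j^24^{1-j}=80/27$, the Cauchy--Schwarz inequality gives, on $U_b$,
\begin{equation}
\Big|\frac{\partial(\mathcal{O}_b\w)}{\partial u_i}\Big|\le2\Big[\frac{80}{27}\Big(\frac43\Big)^{d-1}\Big]^{1/2}\le3\Big(\frac43\Big)^{d/2}.
\end{equation}
Now $d(4/3)^{d/2}\le2^d$, so $\x\mapsto\mathcal{O}_b(\x)\W_b$ has Lipschitz constant at most $2^{d-1}/r_b$ on the convex set $U_b$.

Let $\varepsilon_t=|\hat\x_{n+t}-\x_{n+t}|$ and $\Pi_t=\prod_{j<t}(K^2/\varrho_j)$. Each factor is at least $256$, so (b) gives $256^T\le\Pi_T\le e^{\ell/2}$. Hence $3T\le16^T\le e^{\ell/4}$ and
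\begin{equation}\label{eq:small}
3Te^{-\ell}\,\Pi_T\le e^{-\ell/4}\le1.
\end{equation}
It suffices to show that $\varepsilon_t\le3te^{-\ell}\Pi_t$ for $0\le t\le T$, which we do by induction from $\varepsilon_0=0$.

Suppose that the claim holds for some $t<T$. Equation~(\ref{eq:small}) gives $\varepsilon_t\le\varrho_t/K^2\le\varrho_t/(4K)$. Let $b$ be a leaf with positive weight at $\hat\x_{n+t}$. By Lemma~\ref{lem:active} and (a), it is eligible, it has $r_b>\varrho_t/(4K)\ge\delta/(4K)$, and $U_b$ contains both $\hat\x_{n+t}$ and $\x_{n+t}$. Its Lipschitz constant is at most $2^{d+1}K/\varrho_t\le K^2/\varrho_t$. By (c) and Lemma~\ref{lem:general},
\begin{equation}
|\mathcal{O}_b(\hat\x_{n+t})\W_b-\x_{n+t+1}|\le\frac{K^2}{\varrho_t}\,\varepsilon_t+3e^{-\ell}.
\end{equation}
As in the appendix of Ref.~\onlinecite{LBNGRC}, a convex combination of the local predictions obeys the same bound. Clipping cannot increase the distance to a point of the unit cube. Therefore $\varepsilon_{t+1}\le3(t+1)e^{-\ell}\Pi_{t+1}$.
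\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We apply Lemma~\ref{lem:loop} with $n=M$. In the singular case, take $\delta=\ell^{-1/\gamma}$. By invariance and (S2), condition (a) fails with probability at most $C_0T/\ell$. Next,
\begin{equation}\label{eq:logint}
\int\ln\frac1\rho\,d\mu=\int_0^\infty\mu\{\rho<e^{-y}\}\,dy\le\frac{C_0}{\gamma}.
\end{equation}
By Markov's inequality, (b) fails with probability at most $2(2\ln K+C_0/\gamma)T/\ell$. By Eqs.~(\ref{eq:count}) and (\ref{eq:rare2}), (c) fails with probability at most
\begin{equation}\label{eq:unionc}
B(\delta)\,\frac{15\,T(5\ell)^d}{M}\le C\,T\ell^{\nu/\gamma+d-q}=\frac{CT}{\ell}.
\end{equation}
Adding the three bounds proves Eq.~(\ref{eq:main}).

In the regular case, take $\delta=\rho_0$. Then (a) always holds. Condition (b) holds unless $2T\ln(K^2/\rho_0)>\ell$, in which case the claim is trivial for $C\ge2\ln(K^2/\rho_0)$. By Eqs.~(\ref{eq:countreg}) and (\ref{eq:rare2}), (c) fails with probability at most $CT\ell^d/M=CT/\ell$.
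\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Choose $n$ uniformly from $\{1,\ldots,M\}$ and use the same values of $\delta$. Equation~(\ref{eq:rare1}) gives the same bound on the probability that (c) fails. In the regular case, (a) and (b) are handled as before. In the singular case, for each $0\le t<T$ the distribution of $\x_{n+t}$ is at most twice the empirical distribution of $\x_0,\ldots,\x_{2M-1}$. The bounds for (a) and (b) therefore hold with an extra factor of two.
\end{proof}

\section{A Limit on Every Forecasting Method}\label{app:lower}

Here we prove Theorem~\ref{thm:lower}. The idea is that a bounded analytic function can take arbitrary values on a fine grid if those values are exponentially small. We store the location of the next grid point in these values and magnify it by repeated doubling.

\textit{Construction.} Let $\tau$ be the smallest multiple of $4d$ with $\tau\ge24(4d)^dM^{1/q}$. Then $5\tau\le125(4d)^dM^{1/q}$. Put $g=\tau/(4d)$. In the singular case, set $\lambda=\tau^{-1/\gamma}$ and $p=\lceil\lambda^{-\nu/d}\rceil$. In the regular case, set $\lambda=p=1$. Let $\delta=\lambda/64$ and $\mathbf{1}=(1,\ldots,1)$. Define
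\begin{equation}
Z_0=\Big\{\tfrac34\mathbf{1}+2\delta\mathbf{a}+\frac{\delta}{g}\mathbf{k}\Big\},\qquad Z_1=Z_0+\tfrac3{16}\mathbf{1},
\end{equation}
where $\mathbf{a}$ ranges over $\{0,\ldots,p-1\}^d$ and $\mathbf{k}$ over $\{0,\ldots,g-1\}^d$.

Each of these two clusters lies in a cube of side $2\delta p\le1/16$. In the singular case, this follows from $p\le2\lambda^{-\nu/d}$ and $\nu\le d$. Thus $Z=Z_0\cup Z_1\subset[3/4,1]^d$, and the clusters are at least $1/8$ apart. A \textit{cell} is the set of points in one cluster with a common value of $\mathbf{a}$. Distinct cells are more than $\delta$ apart.

Let $X=\bigcup_{j=0}^{\tau-1}2^{-j}Z$, which is a disjoint union. For a cyclic permutation $\pi$ of $Z$, define
\begin{equation}
F(\x)=\begin{cases}2\x,&\x\in X\setminus Z,\\ 2^{1-\tau}\pi(\x),&\x\in Z.\end{cases}
\end{equation}
Then $F^\tau=\pi$ on $Z$, so $X$ is a single periodic orbit. The uniform measure $\mu$ on $X$ is invariant and ergodic. Neither $X$ nor $\mu$ depends on $\pi$.

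\textit{Radius of analyticity.} A point $\x\in X\setminus Z$ lies in $[0,1/2]^d$. The polydisk $D(\x,1/4)$ misses $Z$, and the doubling map is bounded by $2$ on it. Hence $\rho(\x)\ge1/4$.

For $\x\in Z$, the polydisk $D(\x,\delta)$ meets $X$ only in the cell of $\x$. Let $G$ be the tensor-product Lagrange interpolant of $F$ on this cell. Rescale one axis so that the nodes are $0,\ldots,g-1$. The corresponding disk has radius $g$ and is centered at a node, so its points are within $2g$ of every node. On this disk, the absolute values of the Lagrange basis polynomials sum to at most
\begin{equation}
\sum_{i=0}^{g-1}\frac{(2g)^{g-1}}{i!\,(g-1-i)!}=4^{g-1}\frac{g^g}{g!}\le(4e)^g\le16^g.
\end{equation}
Hence $|G|\le2^{1-\tau}16^{gd}=2$ on $D(\x,\delta)$, and $\rho(\x)\ge\delta$. In the regular case, this proves $\rho\ge1/64$ on $X$.

\textit{Conditions (S1) and (S2).} For $r\le\delta$, the set $\{\rho<r\}$ is empty. For $\delta<r\le1/4$, it is contained in $Z$, and
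\begin{equation}
\mu(Z)=1/\tau=(64\delta)^\gamma\le64^\gamma r^\gamma.
\end{equation}
Each cluster lies in a cube of side $2\delta p\le4\delta^{1-\nu/d}\le4r^{1-\nu/d}$. It is therefore covered by at most $(4r^{-\nu/d}+1)^d\le5^dr^{-\nu}$ cubes of side $r$. For $r>1/4$, the unit cube is covered by $4^d$ cubes of side $r$, and $64^\gamma r^\gamma>1$. Both conditions thus hold with the stated $C_0$.

\textit{Most of the grid is unobserved.} The number of grid points is $\#Z=2(pg)^d\ge2\tau^{q-1}/(4d)^d$. Since $q\ge2$, our choice of $\tau$ makes $\tau^{q-1}/[4(4d)^d]$ at least $6$ and also at least $M/\tau$. Therefore
\begin{equation}\label{eq:unseen}
M/\tau+6\le\#Z/4.
\end{equation}

Choose $\pi$ uniformly among the cyclic permutations, and choose $\x_0$ independently with distribution $\mu$. Write $\x_0=2^{-j}\mathbf{y}_1$ with $\mathbf{y}_1\in Z$, and let $\mathbf{y}_{i+1}=\pi(\mathbf{y}_i)$. Then $(\mathbf{y}_1,\ldots,\mathbf{y}_{\#Z})$ is a uniformly random ordering of $Z$, independent of $j$. The orbit reaches $\mathbf{y}_i$ at time $j+(i-1)\tau$.

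Let $J$ be the first index for which this time is at least $M$. Then $J\le M/\tau+2$, and the training data are determined by $j$ and $\mathbf{y}_1,\ldots,\mathbf{y}_J$. The points $\mathbf{y}_{J+1},\ldots,\mathbf{y}_{J+4}$ are reached between times $M$ and $M+5\tau$.

For $J<i\le J+4$, condition on $j$, on $\mathbf{y}_1,\ldots,\mathbf{y}_{i-1}$, and on any randomness used by the method. This fixes the prediction of $\mathbf{y}_i$. By Eq.~(\ref{eq:unseen}), $\mathbf{y}_i$ is uniform on at least $3\,\#Z/4$ remaining points. At most $\#Z/2$ of them lie within $1/20$ of the prediction, because the clusters are at least $1/8$ apart. The prediction is thus within $1/20$ with conditional probability at most $2/3$.

All four predictions are within $1/20$ with probability at most $(2/3)^4<1/5$. This is an average over $\pi$, so the same bound holds for at least one fixed $\pi$. This proves Theorem~\ref{thm:lower}.

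\section{Verification of the Examples}\label{app:examples}

\textit{Ikeda map.} We work first in the coordinates of Eq.~(\ref{eq:Ikeda}). Let $(x,y)=\mathbf{a}+i\mathbf{b}$, with $\mathbf{a},\mathbf{b}\in\mathbb{R}^2$, lie in a complex polydisk of radius $1/10$ about a point of the trapping disk. Then $\|\mathbf{b}\|^2\le0.02$. For $Q=1+x^2+y^2$, we have $\mathrm{Re}\,Q\ge0.98+\|\mathbf{a}\|^2$ and $|\mathrm{Im}\,Q|\le2\|\mathbf{a}\|\|\mathbf{b}\|$. The map is therefore holomorphic on the polydisk, and
\begin{equation}
|\mathrm{Im}\,\theta|=\frac{6|\mathrm{Im}\,Q|}{|Q|^2}\le\frac{1.7\|\mathbf{a}\|}{(0.98+\|\mathbf{a}\|^2)^2}\le\frac{1.7}{2(0.98)^{3/2}}<1.
\end{equation}
It follows that $|\cos\theta|$ and $|\sin\theta|$ are at most $\cosh1$. Each component of the map is bounded by $1+0.9\cdot2\cdot15.1\cosh1<43$. After rescaling, the bound is $(43+15)/30<2$ and the radius is $1/300$.

\textit{A criterion for singular maps.} Suppose that $\rho(\x)$ is at least a fixed multiple of the distance from $\x$ to a set $S\subset[0,1]^d$. Suppose also that $S$ can be covered by $O(r^{-\nu})$ cubes of side $r$, where $0<\nu<d$, and that $\mu$ has a bounded density. Then $\{\rho<r\}$ lies in an $O(r)$-neighborhood of $S$. This neighborhood is covered by $O(r^{-\nu})$ cubes of side $r$ and has measure $O(r^{d-\nu})$. Hence (S1) and (S2) hold with $\gamma=d-\nu$.

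\textit{Standard map.} The map
\[
(x,y)\mapsto(x+y+k\sin2\pi x,\ y+k\sin2\pi x)\bmod1
\]
preserves area on $[0,1)^2$. Its jumps lie on finitely many curves of finite length, and elsewhere it agrees locally with one of finitely many entire maps. For $A$ large enough, depending on $k$, the criterion gives $\nu=\gamma=1$ and $q=4$.

\textit{Gauss map.} The map $x\mapsto1/x\bmod1$ on the irrationals in $(0,1)$ preserves the density $1/[(1+x)\ln2]$. The set $S=\{0,1,1/2,1/3,\ldots\}$ is covered by $O(r^{-1/2})$ intervals of length $r$. Suppose that $1/(k+1)<x<1/k$ and $|z-x|<\mathrm{dist}(x,S)/2$. Then $|z-x|\le1/[4k(k+1)]$ and $|z|\ge3x/4$, so $|1/z-1/x|\le2/3$ and $|1/z-k|\le2$. The criterion applies with $A=2$ and gives $\nu=\gamma=1/2$ and $q=3$.

\textit{A Lorenz-type map.} The map $x\mapsto\mathrm{sgn}(x)(2\sqrt{|x|}-1)$ preserves length on $[-1,1]$, because the derivatives $(1\pm y)/2$ of its inverse branches sum to one. About each $x\ne0$, it has a uniformly bounded holomorphic extension to the disk of radius $|x|$. After rescaling to $[0,1]$, (S2) holds with $\gamma=1$ and (S1) holds for every $0<\nu\le1$. Hence $q=2+\nu$ may be taken arbitrarily close to $2$.

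\end{document}
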